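\documentclass{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\kk}{\Bbbk}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\detS}{\det\nolimits_S}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Framed moduli of quivers with relations]{Framed moduli of arbitrary quivers with relations and their fibers}
\author{Claude}
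\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedotov realized the fibers of the projection of a framed moduli space onto the categorical quotient as Grassmannians of submodules, for quivers whose oriented cycles are disjoint. We treat arbitrary quivers with arbitrary relations, in any characteristic, and we keep the scheme structure. The whole moduli space is an explicit relative quiver Grassmannian. Each fiber is a linear section of the Grassmannian of a canonical injective module over a finite dimensional algebra. In characteristic zero, for every framing that admits the semisimple module of the fiber, we find the homogeneous ideal of this section and prove that the fiber is a Grassmannian of submodules as a scheme if and only if the radical of that algebra is spanned by commutators. Without relations the criterion is combinatorial and valid in every characteristic, all fibers have affine pavings, and Fedotov's quivers are exactly those for which all fibers are reduced.
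\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite quiver with vertex set $Q_0$, let $\kk$ be a field, and let $A=\kk Q/I$ be the quotient of the path algebra by an arbitrary ideal. Every finitely generated algebra has this form. The $A$-modules of dimension vector $\alpha$ form an affine scheme $\Rep(A,\alpha)$, and their isomorphism classes are the orbits of $GL(\alpha)=\prod_iGL_{\alpha_i}$. The categorical quotient $\cM$ remembers only the composition factors of a module.

A finer quotient is obtained by framing. Fix a graded space $V$ of dimension vector $\zeta$. A pair $(M,f)$, where $f:M\to V$ is a graded linear map, is {\it stable} if $\ker f$ contains no nonzero submodule. Stable pairs have a fine moduli space $\cM^s$, with a projection $\pi_s:\cM^s\to\cM$. For one vertex and $\zeta=1$ these are the noncommutative Hilbert scheme and its Hilbert--Chow morphism, see \cite{GV,LL}.

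M.~Reineke \cite{Re1} showed that for an acyclic quiver $\cM^s$ is the Grassmannian of submodules of an injective module $J$. S.~Fedotov \cite[Theorem 3]{Fe} extended this to finite dimensional algebras. In the presence of oriented cycles $J$ is infinite dimensional, and he studied the fibers of $\pi_s$ instead. His main result \cite[Theorem 7]{Fe} concerns complex path algebras of {\it quivers with successive cycles}, in which distinct simple oriented cycles are disjoint. It identifies every fiber with a quiver Grassmannian built from an explicit finite dimensional submodule of $J$.

For any complex quiver without relations, J.~Engel and M.~Reineke \cite[Theorem 4.1]{ER} used Luna slices to identify each fiber with the nilpotent part of another framed moduli space. As noted in \cite{Fe}, it follows that the underlying variety of the fiber is a Grassmannian of submodules. For one vertex and $\zeta=1$, an affine paving and a small resolution of the nilpotent part are constructed in \cite{Re3}. Since every projective variety is some quiver Grassmannian \cite{Re2}, the interest of such realizations lies in their being canonical. They are realizations of varieties only. We will see that Fedotov's Grassmannian differs from the fiber as a scheme already for one loop.

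The aim of this work is to remove the hypotheses on the quiver, the relations and the field, to describe the fibers as schemes, and to decide when they are Grassmannians of submodules of $J$.

Section 2 collects the results that we quote. In Section 3 we realize the whole of $\cM^s$, over any field, as a relative quiver Grassmannian over $\cM$, or equivalently as a linear section of a relative Grassmannian (Theorem \ref{global}).

From Section 4 on, $\kk$ is algebraically closed. Let $y\in\cM$ correspond to the semisimple module $S=\bigoplus_{j=1}^sS_j^{m_j}$, and let $\chi_a$ be the characteristic polynomial of $a\in A$ on $S$. The algebra $A_y=A/(\chi_a(a):a\in A)$ is finite dimensional, and so is the largest $A_y$-module $J_y$ inside $J$. Our main result, Theorem \ref{main}, states that $\pi_s^{-1}(y)$ has the same points as the Grassmannian of submodules of $J_y$ with the composition factors of $S$, and that the two schemes coincide if the number
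$$h(y)=\dim A_y/[A_y,A_y]-s$$
vanishes. Suppose that the characteristic is zero and that $S$ admits a stable framing, as it does if $\zeta\geqslant\alpha$. Then this description is optimal. No smaller module than $J_y$ can be used, exactly $h(y)$ trace equations are needed to cut out the fiber, and for $h(y)>0$ no submodule of $J$ gives the fiber as a scheme. Under the same assumptions we prove in Section 5 that the homogeneous ideal of the fiber is generated by Pl\"ucker quadrics and explicit linear forms.

Section 6 deals with hereditary algebras, in particular with quivers without relations, in any characteristic. There the criterion becomes: every oriented cycle of the Ext-quiver of $S$ passes through a vertex with $m_j=1$. We also pave all fibers by affine spaces, and we show that the fibers are reduced for all $\alpha$ and $\zeta$ if and only if $Q$ has successive cycles. In positive characteristic, for algebras with relations, the condition $h(y)=0$ is sufficient but not necessary (Example 2), and we do not have an exact criterion.

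Several tools are borrowed. Cayley--Hamilton quotients such as $A_y$ come from C.~Procesi \cite{Pr2} and are standard in the theory of pseudorepresentations \cite{Ch,WE}. For one loop, linear equations of our kind appear in \cite[Theorem 5]{Fe} and are the shuffle equations of \cite{KLMW,MWY}. The linear space that they define is analogous to the dual of a local Weyl module \cite{FL}.

\section{Background information}

Paths are composed from right to left, $e_i$ is the idempotent of a vertex $i$, and $d=\sum_i\alpha_i\geqslant1$. The letter $C$ denotes a commutative $\kk$-algebra. A {\it family} of $A$-modules over $C$ is an $A\otimes C$-module that is finitely generated and projective over $C$. For an operator $a$ on such a module we write $\det(1+ta)=\sum_l\sigma_l(a)t^l$. Fibers, intersections and Grassmannians of submodules carry their natural scheme structures.

\begin{theorem}[{\cite{LBP} in characteristic zero, \cite{Do} in general}]\label{donkin}
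Over an algebraically closed field, $\kk[\Rep(Q,\alpha)]^{GL(\alpha)}$ is generated by the functions $\sigma_l(c)$, where $c$ is an oriented cycle of $Q$.
\end{theorem}

Let $\rho:A\to\Mat_d(\kk[\Rep(A,\alpha)])$ be the universal representation. For $a\in A[\mathbf t]=A[t_1,t_2,\ldots]$ put $D(a)=\det\rho(a)$. Let $R$ be the algebra generated by the coefficients of all the polynomials $D(a)$, and put
$$\cM=\Spec R,\qquad \mathcal T=R\,\rho(A).$$
By Theorem \ref{donkin}, $R$ is the image of $\kk[\Rep(Q,\alpha)]^{GL(\alpha)}$, so it is finitely generated. The $R$-module $\mathcal T$ is a subquotient of the module of equivariant polynomial maps $\Rep(Q,\alpha)\to\Mat_d$, so it is finitely generated too. These facts descend from $\overline\kk$ to $\kk$.

If $I=0$ or $\operatorname{char}\kk=0$, then $R$ is the full algebra of invariants. In all cases the geometric points of $\cM$ are the classes of semisimple modules of dimension vector $\alpha$, and a module is mapped to its semisimplification \cite{Ki}.

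We need two results on algebras with polynomial identities.

\begin{theorem}[{Kaplansky, see \cite[Chapter 6]{He}}]\label{kap}
A finitely generated algebra whose elements are algebraic of bounded degree is finite dimensional.
\end{theorem}

Suppose that $\operatorname{char}\kk=0$. Let $C_0$ be a commutative $\kk$-algebra, $\Lambda$ a $C_0$-algebra, and $T:\Lambda\to C_0$ a $C_0$-linear map with $T(ab)=T(ba)$ and $T(1)=d$. Define $\sigma_l^T$ and $\chi_a^T$ by
\begin{equation}\label{newton}
\exp T(\log(1-ta))=\sum_{l\geqslant0}\sigma^T_l(a)(-t)^l,\qquad
\chi^T_a(x)=\sum_{l=0}^d(-1)^l\sigma_l^T(a)x^{d-l}.
\end{equation}

\begin{theorem}[\cite{Pr2}]\label{procesi}
If $\chi_a^T(a)=0$ for all $a\in\Lambda$, then there are a commutative algebra $C\supseteq C_0$ and an embedding $\Lambda\hookrightarrow\Mat_d(C)$ with trace $T$.
\end{theorem}

\begin{corollary}\label{pseudo}
If $\sigma^T_{d+1}$ vanishes identically, then $T$ is the trace of a representation $\Lambda\to\Mat_d(C)$ for some $C\supseteq C_0$.
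\end{corollary}

\begin{proof}
By \eqref{newton}, the derivative of $\sigma^T_{d+1}$ at $a$ in the direction $b$ is $\pm T(\chi^T_a(a)b)$. Hence $T$ descends to the quotient of $\Lambda$ by the elements $\chi_a^T(a)$. Apply Theorem \ref{procesi} to this quotient.
\end{proof}

\section{Framed representations of finitely generated algebras}

In this section the field $\kk$ is arbitrary.

\subsection{Framed representations}
Consider the projective right module and the injective left module
$$P=\bigoplus_{i\in Q_0}V_i^*\otimes e_iA,\qquad J=\Hom_\kk(P,\kk).$$
A framing $f:M\to V\otimes C$ of a family $M$ is the same as a homomorphism of right modules
$$\varphi:P\otimes C\to M^*,\qquad \varphi(v\otimes a)=v\circ f\circ a.$$
Over a field, the annihilator in $M$ of the image of $\varphi$ is the largest submodule contained in $\ker f$. So the family is stable at all points if and only if $\varphi$ is surjective.

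Thus a $C$-point of $\cM^s=\cM^s(A,\alpha,\zeta)$ is a quotient $A\otimes C$-module $N$ of $P\otimes C$ such that $Ne_i$ is projective of rank $\alpha_i$ for all $i$. The space of stable framed representations is the bundle of graded frames of the universal family. The morphism $\pi_s$ is given by $D(a)\mapsto\det(a|N)$.

If $W\subseteq J$ is a finite dimensional submodule, then the Grassmannian of submodules $\Gr^A_\alpha(W)$ is the closed subscheme of $\cM^s$ where $\varphi$ factors through $W^*=P/W^\perp$. We always compare fibers with Grassmannians of submodules inside $\cM^s$ in this way.

\subsection{The construction of the moduli space}
Prescribing the determinant is a linear condition on Pl\"ucker coordinates, and this condition already forces a subspace to be a submodule.

\begin{lemma}\label{key}
Let $C$ be an $R$-algebra, $E$ a right $A\otimes C$-module, and $\varphi:E\to N$ a $C$-linear surjection onto a projective $C$-module of rank $d$. The following are equivalent.
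\begin{itemize}
\item[(i)] The kernel of $\varphi$ is a submodule, and $\det(a|N)=D(a)$ for all $a\in A[\mathbf t]$.
\item[(ii)] For all $a\in A[\mathbf t]$ and $p_1,\ldots,p_d\in E$, the map $\ext^d\varphi$ kills the coefficients of
\begin{equation}\label{linear}
p_1a\wedge\ldots\wedge p_da-D(a)\,p_1\wedge\ldots\wedge p_d.
\end{equation}
\end{itemize}
In this case $Ne_i$ has rank $\alpha_i$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Working locally, choose $p_1,\ldots,p_d$ whose images form a basis of $N$. Let $p\in\ker\varphi$ and $b\in A$. Apply (ii) with $a=1+tb$ and with $p_i$ replaced by $p$. The coefficient of $t$ gives
$$\varphi(p_1)\wedge\ldots\wedge\varphi(pb)\wedge\ldots\wedge\varphi(p_d)=0,$$
so the $i$-th coordinate of $\varphi(pb)$ is zero. This holds for all $i$, hence $\ker\varphi$ is a submodule. Now (ii) says that $\det(a|N)=D(a)$. For the ranks take $a=\sum t_ie_i$.
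\end{proof}

Let $\cP=P\otimes_A\mathcal T$, a finitely generated $R$-module. Let $\mathcal L$ be the quotient of $\ext^d_R\cP$ by the coefficients of the elements \eqref{linear}. Choose generators $\xi_1,\ldots,\xi_n$ of $\ext_R^{d-1}\cP$. The maps
$$\cP\to\mathcal L,\qquad p\mapsto p\wedge\xi_\nu,$$
define a representation $\cP^\spadesuit$ over $R$ of the quiver $Q^\spadesuit$ with two vertices and $n$ parallel arrows. We write $\Gr^d$ for the Grassmannian of quotients of rank $d$. We write $P_{\leqslant l}\subseteq P$ for the span of the elements $v\otimes\tau$ with $\tau$ a path of length at most $l$.

\begin{theorem}\label{global}
Let $A$, $\alpha$, $\zeta$ and $\kk$ be arbitrary.
\begin{itemize}
\item[(a)] As a scheme over $\cM$, the moduli space $\cM^s$ is the linear section of $\Gr^d(\cP)$ defined by \eqref{linear}. It is also the Grassmannian of quotient representations of $\cP^\spadesuit$ of rank $(d,1)$. In particular, for every point $y\in\cM$, closed or not, there is an isomorphism of schemes
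$$\pi_s^{-1}(y)\cong\Gr^{Q^{\spadesuit,\mathrm{op}}}_{(d,1)}\bigl((\cP^\spadesuit\otimes_R\kk(y))^*\bigr).$$
\item[(b)] Restriction of $\varphi$ gives a closed embedding $\cM^s\hookrightarrow\cM\times\Gr^d(P_{\leqslant d-1})$. In general $d-1$ cannot be lowered.
\end{itemize}
\end{theorem}

\begin{proof}
(a) A family is locally pulled back from $\rho$, so $A\otimes R$ acts on it through $\mathcal T$. Hence every $C$-point of $\cM^s$ is a quotient of $\cP\otimes_RC$. The first assertion now follows from Lemma \ref{key} with $E=\cP\otimes_RC$.

A quotient representation of rank $(d,1)$ consists of a rank $d$ quotient $\varphi:E\to N$ and an invertible quotient $H$ of $\mathcal L\otimes_RC$ in which $\ker\varphi\wedge\ext^{d-1}E$ vanishes. This means that $\ext^dE\to H$ factors through $\ext^dN$. A surjection of invertible modules is an isomorphism. So $H$ exists exactly when $\varphi$ satisfies Lemma \ref{key}(ii), and then it is unique.

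(b) Put $N_l=\varphi(P_{\leqslant l}\otimes C)$ and $N_{-1}=0$. Over a field this chain increases strictly until it reaches $N$. By Nakayama's lemma $N_{d-1}=N$ over any $C$, so the morphism is defined. It is proper by (a), and it remains to show that it is a monomorphism.

Let $(C,\mathfrak m)$ be local. We must recover the action of the vertices and arrows on $N$ from $D$ and the restriction of $\varphi$ to $P_{\leqslant d-1}$. The action on $N_{d-2}$ is known, so we may assume that $N_{d-2}\ne N$. Then the images of $N_0,\ldots,N_{d-1}$ form a complete flag in $N/\mathfrak mN$. Let $z=\sum_xt_xx$, where $x$ runs over the vertices and arrows. Modulo $\mathfrak m$, the element $z$ induces nonzero maps between consecutive quotients of this flag. Therefore, for a suitable $p\in P_{\leqslant0}$, the known elements $\varphi(pz^l)$, $0\leqslant l<d$, form a basis of $N$ over $C[\mathbf t]_{\mathfrak m[\mathbf t]}$. In this basis $z$ acts by the companion matrix of $D(\lambda-z)$. As $C[\mathbf t]$ embeds in its localization, this determines the action of every $x$.

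Finally, $\dim P_{\leqslant d-2}<d$ for $A=\kk[x]$ and $\zeta=1$.
\end{proof}

\section{Fibers and Grassmannians of submodules}

From now on $\kk$ is algebraically closed. Fix a closed point $y\in\cM$ and the corresponding module $S=\bigoplus_{j=1}^sS_j^{m_j}$, where the $S_j$ are distinct simple modules and $m_j\geqslant1$. Write $\tr_S(a)$, $\detS(a)$ and $\chi_a$ for the trace, determinant and characteristic polynomial of $a$ on $S$. Put $X_y=\pi_s^{-1}(y)$. Since $\kk$ is infinite, a stable family $(M,f)$ is a point of $X_y$ if and only if $\det(a|M)=\detS(a)$ for all $a\in A$.

The {\it local quiver} $Q_y$ has vertices $1,\ldots,s$ and $\dim\Ext^1_A(S_i,S_j)$ arrows from $i$ to $j$. It carries the dimension vectors $m=(m_j)$ and $\eta=(\eta_j)$, where
$$\eta_j=\dim\Hom_A(S_j,J)=\sum_{i\in Q_0}\zeta_i\dim e_iS_j.$$
The inequality $\eta\geqslant m$ means that $S$ admits a stable framing.

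By Theorem \ref{kap}, the algebra
$$A_y=A/(\chi_a(a):a\in A)$$
is finite dimensional. It acts on $S$, and $a^d=0$ in $A_y$ for all $a\in\Ann S$. Hence its radical is the image of $\Ann S$, and its simple modules are $S_1,\ldots,S_s$. The module
$$J_y=(P\otimes_AA_y)^*\subseteq J$$
is the injective $A_y$-module with socle $\bigoplus_jS_j^{\eta_j}$.

For a finite dimensional module $W$, the composition multiplicities of a submodule are the ranks on it of primitive idempotents of $A/\Ann W$. They are therefore locally constant on $\Gr^A_\alpha(W)$. We denote by $\Gr_S(W)$ the open and closed subscheme where they equal those of $S$.

Let $\Lambda$ be any finite dimensional quotient of $A$ whose simple modules are $S_1,\ldots,S_s$. Write $\Lambda=\Lambda_0\oplus\rr$, where $\rr$ is the radical and $\Lambda_0\cong\prod_j\End S_j$ is a subalgebra. Let $\varepsilon_j$ be a diagonal matrix unit in the $j$-th factor, and let $\varepsilon=\sum\varepsilon_j$. The basic algebra $\varepsilon\Lambda\varepsilon$ is a quotient of $\kk Q_y$, with radical generated by the arrows. The Morita equivalence $M\mapsto\varepsilon M$ applies to families, so for a finite dimensional $\Lambda$-module $W$ we have
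\begin{equation}\label{morita}
\Gr_S(W)\cong\Gr^{\kk Q_y}_m(\varepsilon W).
\end{equation}

\begin{lemma}\label{det}
Let $M$ be a family of $\Lambda$-modules such that $\varepsilon_jM$ has rank $m_j$ for all $j$. The following are equivalent:
\begin{itemize}
\item[(i)] $\det(a|M)=\detS(a)$ for all $a\in\Lambda$;
\item[(ii)] $\det(1+a|M)=1$ for all $a\in\rr$;
\item[(iii)] $\det(1+a|\varepsilon_jM)=1$ for all $j$ and all $a\in\varepsilon_j\rr\varepsilon_j$.
\end{itemize}
These conditions hold automatically if $\rr=[\Lambda,\rr]$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). As a $\Lambda_0$-module $M$ is $\bigoplus_jS_j\otimes\varepsilon_jM$, so (i) holds for $a\in\Lambda_0$. Thus (ii) implies (i) for the elements of $\Lambda_0^\times(1+\rr)$, and these are dense in $\Lambda$.

Induction on the powers of $\rr$ shows that the group $1+\rr$ is generated by the elements $1+a$ with $a\in e\rr e'$, where $e,e'$ are diagonal matrix units of $\Lambda_0$. If $e\ne e'$, such an element acts by a block unitriangular matrix. If $e=e'$, it is conjugate to an element occurring in (iii). So (iii) implies (ii).

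Suppose that $\rr=[\Lambda,\rr]$. We show by induction on $l\geqslant1$ that $\sigma_l(a|M)=0$ for $a\in\rr$. If $\sigma_1,\ldots,\sigma_{l-1}$ vanish on $\rr$, then they vanish on $\rr[t]$. Take determinants modulo $t^{l+1}$ in the identity
$$(1+ta)(1+tb)=1+t(a+b+tab).$$
It follows that $\sigma_l$ is additive on $\rr$. Since $\sigma_l(xa)=\sigma_l(ax)$, it vanishes on $[\Lambda,\rr]=\rr$.
\end{proof}

\begin{lemma}\label{framing}
Let $\eta\geqslant m$, and let $M$ be a family as in Lemma \ref{det} over a noetherian algebra $C$. Then stable framings are schematically dense in the vector bundle of all framings of $M$. If $C$ is local, then $M$ has a stable framing.
\end{lemma}

\begin{proof}
Let $K$ be a residue field of $C$. The socle of $M\otimes_CK$ embeds in the socle of the injective $\Lambda\otimes K$-module $(P\otimes_A\Lambda)^*\otimes K$. This embedding extends to an embedding of $M\otimes_CK$, that is, to a stable framing. So the open set of stable framings contains the generic point of each fiber of the bundle, and hence all associated points of the bundle. If $C$ is local, any lift of a stable framing from the closed point is stable.
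\end{proof}

For the rest of this section $\Lambda=A_y$. Since $[A_y,A_y]=[\Lambda_0,\Lambda_0]\oplus[A_y,\rr]$, we have
$$h(y)=\dim A_y/[A_y,A_y]-s=\dim\rr/[A_y,\rr].$$
The next lemma shows that in characteristic zero every linear function on $\rr/[A_y,\rr]$ is realized by a deformation of the trace, in the prescribed dimension $d$.

\begin{lemma}\label{deform}
Let $\operatorname{char}\kk=0$, and let $\theta:A_y\to\kk$ be a linear function vanishing on $\Lambda_0+[A_y,A_y]$. There are a noetherian local algebra $C$, an element $0\ne\delta\in C$ and a representation $A_y\to\Mat_d(C)$ with trace $\tr_S+\delta\theta$.
\end{lemma}

\begin{proof}
Put $C_0=\kk[\delta]/(\delta^2)$ and $T=\tr_S+\delta\theta:A_y\otimes C_0\to C_0$. Every idempotent of $A_y$ is conjugate to one in $\Lambda_0$, so $\theta$ kills all idempotents.

Let $a\in A_y$ and $\chi_a(x)=\prod_\lambda(x-\lambda)^{\mu_\lambda}$. Since $\chi_a(a)=0$, we can write $a=\sum_\lambda(\lambda f_\lambda+n_\lambda)$ in $\kk[a]$. Here the $f_\lambda$ are orthogonal idempotents with sum $1$, and $n_\lambda=f_\lambda n_\lambda$ satisfies $n_\lambda^{\mu_\lambda}=0$. Then
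$$\exp T(\log(1-ta))=\prod_\lambda(1-t\lambda)^{\mu_\lambda}\cdot
\Bigl(1-\delta\sum_\lambda\sum_{l=1}^{\mu_\lambda-1}\frac{\theta(n_\lambda^l)}{l}\,\frac{t^l}{(1-t\lambda)^l}\Bigr).$$
The right hand side is a polynomial in $t$ of degree at most $d$. So $\sigma^T_{d+1}$ vanishes on $A_y$, and by polarization on $A_y\otimes C_0$. Corollary \ref{pseudo} gives a representation with trace $T$ over some $C\supseteq C_0$. We may take $C$ finitely generated, and then localize it at a prime containing the annihilator of $\delta$.
\end{proof}

We can now prove the main result. Put
$$L_y=\{\omega\in\ext^dJ_y\mid(\ext^da)\,\omega=\detS(a)\,\omega\ \text{ for all }a\in A_y\}.$$

\begin{theorem}\label{main}
Let $A$, $\alpha$, $\zeta$ and $y$ be arbitrary.
\begin{itemize}
\item[(a)] As a scheme, $X_y=\Gr_d(J_y)\cap\mathbb P(L_y)$. It is a closed subscheme of $\Gr_S(J_y)\cong\Gr_m^{\kk Q_y}(\varepsilon J_y)$ with the same underlying variety.
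\item[(b)] If $h(y)=0$, then $X_y=\Gr_S(J_y)$ as schemes.
\end{itemize}
Suppose moreover that $\operatorname{char}\kk=0$ and $\eta\geqslant m$.
\begin{itemize}
\item[(c)] If $W\subseteq J$ is a finite dimensional submodule and $\Gr_S(W)$ contains the scheme $X_y$, then $W\supseteq J_y$.
\item[(d)] The scheme $X_y$ is cut out in $\Gr_S(J_y)$ by $h(y)$ equations of the form $\tr(a|M)=\tr_S(a)$, and not by fewer.
\item[(e)] There is a finite dimensional submodule $W\subseteq J$ with $X_y=\Gr_S(W)$ as schemes if and only if $h(y)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By the Cayley--Hamilton theorem, every family in $X_y$ is a family of $A_y$-modules. The first assertion is therefore Lemma \ref{key} with $E=J_y^*\otimes C$. The closed points of both $X_y$ and $\Gr_S(J_y)$ are the stable pairs whose module has the composition factors of $S$. The isomorphism is \eqref{morita}.

(b) This is the last assertion of Lemma \ref{det}.

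(c) Apply Theorem \ref{procesi} to $A_y$ and $\tr_S$. We get a faithful family $M$ of $A_y$-modules with trace $\tr_S$, over a finitely generated algebra $C$. By Newton's formulas its determinant is $\detS$. So every stable framing of $M$, after any base change, gives a point of $X_y$.

Let $p=\sum_\nu v_\nu\otimes a_\nu\in W^\perp$, where the $v_\nu$ form a graded basis of $V^*$. Then $\sum_\nu v_\nu\circ f\circ a_\nu=0$ on $M$ for all stable framings $f$. By Lemma \ref{framing} this holds for all framings. Hence each $a_\nu$ kills $M$ and is zero in $A_y$. Thus $W^\perp\subseteq J_y^\perp$, that is, $W\supseteq J_y$.

(d) By Newton's formulas, condition (ii) of Lemma \ref{det} says that the trace vanishes on $\rr$. It suffices to impose this on $h(y)$ elements spanning $\rr$ modulo $[A_y,\rr]$.

Now take fewer than $h(y)$ elements of $A_y$. There is a nonzero linear function $\theta$ that kills them and vanishes on $\Lambda_0+[A_y,A_y]$. Let $M$ be the family given by Lemma \ref{deform}. Every idempotent has the same trace, and hence the same rank, on $M$ as on $S$. By Lemma \ref{framing}, $M$ has a stable framing. This gives a point of $\Gr_S(J_y)$ that satisfies the chosen equations. It does not lie in $X_y$, because its trace is not $\tr_S$.

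(e) If $X_y=\Gr_S(W)$, then (a) and (c) give $X_y\subseteq\Gr_S(J_y)\subseteq\Gr_S(W)=X_y$. So $h(y)=0$ by (d). The converse is (b).
\end{proof}

\begin{corollary}\label{thin}
Suppose that every oriented cycle of $Q_y$ passes through a vertex $j$ with $m_j=1$. Then $h(y)=0$, and so $X_y=\Gr_S(J_y)$ as schemes, in any characteristic.
\end{corollary}

\begin{proof}
Let $m_j=1$ and $a\in\varepsilon_j\rr\varepsilon_j$. For $b=a+1-\varepsilon_j$ we have $\chi_b(x)=x(x-1)^{d-1}$, whence $a(a-\varepsilon_j)^{d-1}=0$. As $a-\varepsilon_j$ is invertible in $\varepsilon_jA_y\varepsilon_j$, we get $a=0$.

Modulo $[A_y,\rr]$, the radical is spanned by the spaces $\varepsilon_i\rr\varepsilon_i$, and hence by oriented cycles of $Q_y$. A cycle is congruent to each of its rotations. One of these starts at a vertex with $m_j=1$ and is therefore zero.
\end{proof}

We finish this section with two examples.

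{\bf Example 1.} Let $A=\kk\langle x_1,\ldots,x_r\rangle$, $\operatorname{char}\kk=0$, $y=0$ and $\zeta\geqslant d$. Then $A_y$ is the quotient of $A$ by the $d$-th powers of all elements without constant term.

For $r=1$ we get $A_y=\kk[x]/(x^d)$ and $h(y)=d-1$, and $J_y$ is the module $J(0,d)$ of \cite{Fe}. So for $d\geqslant2$ the Grassmannian used there is strictly larger than the fiber as a scheme. If instead $\zeta=1$, both schemes are a reduced point. Thus the assumption $\eta\geqslant m$ cannot be omitted from (d) and (e).

For $d=2$ we get $A_y=\kk\oplus\kk^r\oplus\ext^2\kk^r$ and $h(y)=r$. For any $d$ and large $r$, the Loewy length of $J_y$ is the Nagata--Higman number, which lies between $d(d+1)/2$ and $d^2$, see \cite{DF}. By (c), no module of smaller Loewy length accommodates the scheme $X_y$, although all words of length $d$ vanish at every point of it.

{\bf Example 2.} Part (e) fails in characteristic $2$. Let $A$ be the preprojective algebra of type $D_4$. It has arrows $a_i:0\to i$ and $b_i:i\to0$ for $i=1,2,3$, and relations $a_ib_i=0$ and $x_1+x_2+x_3=0$, where $x_i=b_ia_i$. The algebra $e_0Ae_0$ has basis $e_0,x_1,x_2,x_1x_2$. Take $\alpha=\zeta=\underline{\dim}\,A$. The Cayley--Hamilton theorem for the regular module gives $A_y=A$.

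Consider the function on oriented cycles, taken up to rotation, that equals $1$ on $x_ix_j$ for $i\ne j$ and $0$ on all other cycles. In characteristic $2$ it respects the relations, so $h(y)>0$. (This trace is known, cf.\ \cite{MOV}.) On the other hand, $\det(1+tx_i)=\det(1+ta_ib_i)=1$ in every family, and
$$(1+tx_1)(1+tx_2)(1+tx_3)=1+t^2x_1x_2.$$
So the elements $1+tx_i$ with $t\in\kk$ generate $1+e_0\rr e_0$, and Lemma \ref{det}(iii) holds at the vertex $0$. It holds at the other vertices because $\det(1+a_iub_i)=\det(1+ux_i)$. Hence $X_y=\Gr_S(J_y)$.

\section{The equations of fibers}

In this section $\operatorname{char}\kk=0$ and $\eta\geqslant m$. Put $E=J_y^*=P\otimes_AA_y$, and note that $\dim E\geqslant d$. We write $[\omega]$ for the linear form on $\ext^dJ_y$ given by $\omega\in\ext^dE$.

\begin{theorem}\label{ideal}
The ideal of all homogeneous forms vanishing on the subscheme $X_y\subseteq\mathbb P(\ext^dJ_y)$ is generated by the Pl\"ucker quadrics and the linear forms
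\begin{equation}\label{shuffle}
\sum_{i=1}^d[p_1\wedge\ldots\wedge p_ia\wedge\ldots\wedge p_d]-\tr_S(a)\,[p_1\wedge\ldots\wedge p_d],
\end{equation}
where $a$ runs over a basis of $A_y$ and the $p_i$ run over a basis of $E$.
\end{theorem}

The forms \eqref{shuffle} vanish on $X_y$, as one sees by replacing $a$ with $1+ta$ in \eqref{linear}. Let $\cB$ be the quotient of the symmetric algebra of $\ext^dE$ by these forms and the Pl\"ucker quadrics. We must show that a form vanishing on $X_y$ is zero in $\cB$. Following the method of \cite{Pr1,Pr2}, we do this by evaluating all invariants of matrices and vectors in $\cB$.

Write $\omega u$ for the diagonal action of $u$ on a tensor or exterior power of $E$. Exponentiating \eqref{shuffle} for the element $\log(1+ta)$ gives $[\omega(1+ta)]=\detS(1+ta)[\omega]$ in $\cB[t]$. Consequently, for $\omega\in\ext^qE$ and $\omega'\in\ext^{d-q}E$,
\begin{equation}\label{move}
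\detS(u)\,[\omega u^{-1}\wedge\omega']=[\omega\wedge\omega'u].
\end{equation}
This holds in $\cB[[t]]$ for $u=1+ta$, and in $\cB$ for $u\in A_y^\times$. We identify $\ext^qE$ with the space of alternating tensors in $E^{\otimes q}$. Let $U=\kk^d$ be the space of row vectors.

\begin{lemma}\label{onebracket}
Let $q\geqslant1$ and $u_1,\ldots,u_q\in A_y$. Let $\Phi:E^{\otimes q}\to\cB$ send $p_1\otimes\ldots\otimes p_q$ to a product of $r$ brackets in which $q$ places are occupied by $p_1u_1,\ldots,p_qu_q$ and the others by fixed elements of $E$. If $q>d$, then $\Phi$ vanishes on $\ext^qE$. If $q\leqslant d$, there are $b_\nu\in\cB$ and $\omega_\nu\in\ext^{d-q}E$ such that
$$\Phi(\omega)=\sum_\nu b_\nu[\omega\wedge\omega_\nu]\qquad\text{for all }\omega\in\ext^qE.$$
\end{lemma}

\begin{proof}
Suppose that the variable entries of one of the brackets are $p_1u_1,\ldots,p_lu_l$. The restriction of $\Phi$ to alternating tensors is a symmetric multilinear function of $u_1,\ldots,u_l$. Symmetric tensors in $A_y^{\otimes l}$ are spanned by the $u^{\otimes l}$ with $u$ invertible. So we may assume that $u_1=\ldots=u_l=u$ is invertible. By \eqref{move} we can then move $u$ to the fixed entries of this bracket. Doing this for every bracket, we reduce to the case $u_1=\ldots=u_q=1$.

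Now it suffices to prove the claim in the Pl\"ucker algebra, which is $\kk[\Hom(E,U)]^{SL(U)}$. There the value of $\Phi(\omega)$ at $v\in\Hom(E,U)$ depends on $\omega$ only through $v(\omega)\in\ext^qU$. It is therefore zero for $q>d$. For $q\leqslant d$ it equals $v(\omega)\wedge\psi(v)$, where $\psi:\Hom(E,U)\to\ext^{d-q}U$ is an $SL(U)$-equivariant polynomial map of degree $rd-q$.

By Cauchy's formula, such maps form an irreducible $GL(E)$-module, with highest weight $(r^{d-q},(r-1)^q)$. The maps $v\mapsto b(v)v(\omega')$, with $b$ an invariant of degree $(r-1)d$ and $\omega'\in\ext^{d-q}E$, span a nonzero submodule. Hence $\psi$ is a sum of such maps.
\end{proof}

A {\it diagram} of type $(n,r)$ consists of $n$ operator nodes with one input and one output each, $rd$ vector nodes with one output each, and $r$ brackets with $d$ ordered inputs each, together with a bijection from outputs to inputs. We call the pairs of this bijection {\it wires}. A diagram decomposes into closed loops and strands, each strand leading from a vector node to a bracket.

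Label the operator nodes by elements of $A_y$ and the vector nodes by elements of $E$. A loop with consecutive labels $a_1,\ldots,a_l$ gives the scalar $\tr_S(a_1\cdots a_l)$. A strand with labels $p,a_1,\ldots,a_l$ places $pa_1\cdots a_l$ in its bracket. The product of all these scalars and brackets is the {\it value} of the labelled diagram in $\cB$. If the labels are $d\times d$ matrices and row vectors, the same rule, with ordinary traces and determinants, defines a multilinear $SL(U)$-invariant.

Let $H_{n,r}$ be the space of multilinear invariants of $n$ matrices and $rd$ vectors. It is spanned by diagrams, and the linear relations between diagrams are spanned by the following two kinds:
\begin{itemize}
\item[(R1)] skew symmetry in the inputs of a bracket;
\item[(R2)] the alternating sum over all ways of reconnecting $d+1$ chosen wires.
\end{itemize}
Indeed, put $N=n+rd$, and let $c\in\kk\mathfrak S_N$ be the projector of $U^{\otimes N}$ onto $U^{\otimes n}\otimes(\ext^dU)^{\otimes r}$. Then $H_{n,r}=c\End_{GL(U)}(U^{\otimes N})$. By Schur--Weyl duality $\End_{GL(U)}(U^{\otimes N})=\kk\mathfrak S_N/\mathfrak j$, where the ideal $\mathfrak j$ is generated by the antisymmetrizer on $d+1$ letters, and is zero if $N\leqslant d$. So the space of relations is $(1-c)\kk\mathfrak S_N+\mathfrak j$.

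\begin{lemma}\label{relations}
The values of labelled diagrams in $\cB$ satisfy {\rm(R1)} and {\rm(R2)}.
\end{lemma}

\begin{proof}
Only (R2) needs proof. Cut the $d+1$ wires. For some $q$, this produces $q$ pieces leading from a vector node to a cut, $q$ pieces leading from a cut to a bracket, and $g=d+1-q$ pieces leading from a cut to a cut. Multiplying the labels along these pieces, we get $p_1,\ldots,p_q\in E$, then $u_1,\ldots,u_q\in A_y$, and $a_1,\ldots,a_g\in A_y$, respectively. The alternating sum is symmetric and multilinear in $a_1,\ldots,a_g$, so we may assume that they all equal $a$.

Up to sign and the factors from uncut loops, the sum is $\Phi(\Theta)$. Here $\Phi$ is the product of the brackets, as in Lemma \ref{onebracket}, and $\Theta\in E^{\otimes q}$ is computed as follows. A reconnection inserts $l_1,\ldots,l_q$ copies of $a$ into the $q$ strands, permutes the ends of the strands by some $w\in\mathfrak S_q$, and closes the remaining $l_0$ copies into loops by a permutation $w_0$. Its sign is $(-1)^{l_1+\ldots+l_q}\sgn w\,\sgn w_0$. There are $g!/l_0!$ ways to fill the strands, and the signed sum of the loop factors over all $w_0$ is $l_0!\,\sigma_{l_0}(a|S)$. Hence $\Theta$ is $g!$ times the coefficient of $t^g$ in
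$$\detS(1+ta)\;\omega(1+ta)^{-1},\qquad\text{where }\ \omega=\sum_{w\in\mathfrak S_q}\sgn w\;p_{w(1)}\otimes\ldots\otimes p_{w(q)}.$$
In particular, $\Theta$ is alternating.

If $q=0$, then $\Theta$ is a multiple of $\sigma_{d+1}(a|S)=0$. If $q=d+1$, then $\Phi(\Theta)=0$ by Lemma \ref{onebracket}. Otherwise Lemma \ref{onebracket} and \eqref{move} show that $\Phi(\Theta)/g!$ is the coefficient of $t^g$ in
$$\sum_\nu b_\nu[\omega\wedge\omega_\nu(1+ta)].$$
This polynomial has degree at most $d-q<g$, so the coefficient is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
Let $F$ be the algebra of polynomial functions on $\Hom_\kk(A_y,\End U)\oplus\Hom_\kk(E,U)$. Over $F$ we have generic matrices $Z_a$ and generic row vectors $v_p$, which depend linearly on $a\in A_y$ and $p\in E$. The algebra $F^{SL(U)}$ is the direct sum of the spaces of coinvariants
$$\bigl(H_{n,r}\otimes A_y^{\otimes n}\otimes E^{\otimes rd}\bigr)_{\mathfrak S_n\times\mathfrak S_{rd}}.$$
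By Lemma \ref{relations}, taking values of diagrams defines a linear map $\Psi:F^{SL(U)}\to\cB$. On the Pl\"ucker algebra, that is for $n=0$, it is the natural projection.

Let $\mathfrak i\subseteq F$ be the ideal generated by the entries of
\begin{equation}\label{gens}
Z_aZ_b-Z_{ab},\qquad Z_1-1,\qquad v_pZ_a-v_{pa},\qquad \tr Z_a-\tr_S(a).
\end{equation}
Taking $SL(U)$-invariants is exact. So $\mathfrak i^{SL(U)}$ is spanned by the results of substituting one of the expressions \eqref{gens} into an invariant that depends linearly on an additional matrix, vector or scalar. The value of a diagram is unchanged when two consecutive nodes are merged, when a node labelled $1$ is deleted, or when a loop with the single label $a$ is replaced by $\tr_S(a)$. Here an empty loop counts as $d=\tr_S(1)$. Therefore $\Psi(\mathfrak i^{SL(U)})=0$.

The scheme $Y=\Spec F/\mathfrak i$ parametrizes right $A_y$-module structures on $U$ with trace $\tr_S$, together with a homomorphism $E\to U$. It is the bundle of all framings of the dual family. By Lemma \ref{framing}, the open set $Y^s$ where the homomorphism is surjective is schematically dense. By Newton's formulas $Y^s$ maps to $X_y$.

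Let $G$ be a form vanishing on $X_y$. The corresponding invariant $G(v)\in F$ vanishes on $Y^s$, and hence on $Y$. So it lies in $\mathfrak i^{SL(U)}$. The class of $G$ in $\cB$ is then $\Psi(G(v))=0$.
\end{proof}

\section{Quivers without relations}

The characteristic is again arbitrary. In this section $A$ is hereditary, which means that its left ideals are projective. The main example is $A=\kk Q$.

The following proposition extends the description of \cite[Theorem 4.1]{ER}, for the projection $\pi_s$, to hereditary algebras in any characteristic. Its proof does not use slices.

\begin{proposition}\label{local}
The scheme $X_y$ is isomorphic to the fiber of $\cM^s(\kk Q_y,m,\eta)$ over the class of the representation in which all arrows are zero.
\end{proposition}

\begin{proof}
Let $\fa=\Ann S$. This ideal has finite codimension in a finitely generated algebra, so it is finitely generated as a left ideal. Hence $\Lambda=A/\fa^n$ is finite dimensional for every $n$. Since $\fa$ is a flat left module,
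$$\fa^{l+1}/\fa^{l+2}\cong(\fa^l/\fa^{l+1})\otimes_{A/\fa}(\fa/\fa^2).$$
Counting dimensions, we see that the surjection $\kk Q_y/(\kk Q_y)_{\geqslant n}\to\varepsilon\Lambda\varepsilon$ is an isomorphism.

Let $J^{(n)}=(P\otimes_A\Lambda)^*$. Then $\varepsilon J^{(n)}$ is the injective module with socle of dimension vector $\eta$ over this truncated path algebra. For large $n$ we have $J^{(n)}\supseteq J_y$. By \eqref{morita}, $X_y$ is then the subscheme of $\Gr_m^{\kk Q_y}(\varepsilon J^{(n)})$ defined by Lemma \ref{det}(iii). This description involves only $Q_y$, $m$, $\eta$ and $n$, and the second fiber has the same data.
\end{proof}

\begin{theorem}\label{hered}
Let $A$ be hereditary.
\begin{itemize}
\item[(a)] Let $\eta\geqslant m$. There is a finite dimensional submodule $W\subseteq J$ with $X_y=\Gr_S(W)$ as schemes if and only if every oriented cycle of $Q_y$ passes through a vertex $j$ with $m_j=1$.
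\item[(b)] For every $\zeta$, the variety $(X_y)_{\mathrm{red}}$ has a paving by affine spaces. The polynomial $p(m,\eta)\in\mathbb Z[z]$ that counts its cells by dimension satisfies
$$p(m,\eta)=z^{m_j}\,p(m,\eta-\mathbf j)+p\Bigl(m-\mathbf j,\ \eta-\mathbf j+\sum_{a:i\to j}\mathbf i\Bigr)\qquad\text{if }\eta_j>0.$$
Here $\mathbf i,\mathbf j$ are unit vectors and $a$ runs over the arrows of $Q_y$ ending at $j$. The initial values are $p(0,\eta)=1$, $p(m,0)=0$ for $m\ne0$, and $p(m,\eta)=0$ if $m$ has a negative entry.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Sufficiency is Corollary \ref{thin}. Conversely, suppose that $Q_y$ has a simple cycle $c$ of length $l$ with $m_j\geqslant2$ at all its vertices. Let $W_0\subseteq J_y$ be the sum of the submodules that are closed points of $X_y$. Any $W$ as in the statement contains $W_0$. So it is enough to find a point of $\Gr_S(W_0)$ that does not lie in $X_y$. The proof of Proposition \ref{local} identifies the lattices of submodules of $J^{(n)}$ in the two situations. We may therefore assume that $A=\kk Q_y$, $\alpha=m$, $\zeta=\eta$ and $y=0$.

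For a path $\tau$ ending at $j$ and $v\in V_j$, let $\tau^*\otimes v\in J$ be the corresponding coordinate function. Suppose that $\tau$ runs along $c$ and has length at most $l$. It visits each vertex at most twice, so $\tau^*\otimes v$ generates a nilpotent submodule of dimension vector at most $m$. Adding simple summands with zero arrows, we obtain a nilpotent module $M'$ of dimension vector $m$ and a homomorphism $M'\to J$ whose image contains $\tau^*\otimes v$. By Lemma \ref{framing}, injective homomorphisms are dense in $\Hom_A(M',J)$, so they span it. Hence $\tau^*\otimes v\in W_0$.

Over $C=\kk[t]/(t^{l+1})$, let each arrow of $c$ act by $tE_{11}$, where $E_{11}$ is a matrix unit, and let all other arrows act by zero. Choose a stable framing. A path of positive length acts by zero unless it runs along $c$ and has length at most $l$. The elements $e_j^*\otimes v$ lie in $W_0$ for every vertex $j$, by the argument just given. So this family is a $C$-point of $\Gr_S(W_0)$. It does not lie in $X_y$, since $\tr c=t^l\ne0$.

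(b) Let $I_j$ be the representation of $Q_y$ spanned by the functions $\tau^*$, where $\tau$ is a path ending at $j$. By Proposition \ref{local}, $(X_y)_{\mathrm{red}}$ is the variety $X(m,\eta)$ of subrepresentations of dimension vector $m$ in $\bigoplus_jI_j^{\eta_j}$. All of these lie in the span of the $\tau^*$ with $\tau$ of length less than $\sum m_j$. Every nonzero subrepresentation of $I_j$ contains $e_j^*$, and
$$I_j/\kk e_j^*\cong\bigoplus_{a:i\to j}I_i.$$

Fix one summand $I_j$. The subrepresentations containing its vector $e_j^*$ form a closed subvariety isomorphic to $X(m-\mathbf j,\eta-\mathbf j+\sum_{a:i\to j}\mathbf i)$. All other subrepresentations meet this summand trivially. They correspond to the pairs $(M,f)$ that remain stable when one coordinate of $f_j$ is forgotten. The forgotten coordinate is an arbitrary element of $M_j^*$. So the open complement is a vector bundle of rank $m_j$ over $X(m,\eta-\mathbf j)$. Vector bundles on affine spaces are trivial by the Quillen--Suslin theorem. The claim follows by induction on $(\sum m_j,\sum\eta_j)$ in the lexicographic order.
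\end{proof}

For one vertex, $\zeta=1$ and $y=0$, the existence of a paving is due to Reineke \cite{Re3}.

We end by explaining the geometric meaning of Fedotov's hypothesis. A quiver has successive cycles if and only if each of its strongly connected components is a simple oriented cycle or a vertex without arrows.

\begin{theorem}\label{reduced}
Let $A=\kk Q$. The schemes $X_y$ are reduced for all $\alpha$, $\zeta$ and $y$ if and only if $Q$ is a quiver with successive cycles. In this case $\pi_s$ is flat and its fibers are local complete intersections.
\end{theorem}

\begin{proof}
Let $Q$ have successive cycles. Every oriented cycle is then a power of a rotation of a simple one. By Theorem \ref{donkin}, $R$ is generated by the functions $\sigma_l(c)$, where $c$ runs over the simple cycles up to rotation and $1\leqslant l\leqslant\min_{i\in c}\alpha_i$. Let $n$ be the number of these functions. We use an antidiagonal degeneration, which for a single matrix can be found in \cite{JPS}.

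Give the $(p,q)$-entry of each arrow the weight $-(p+q)^2$. Order monomials by degree, then by weight, then by any monomial order. By the Cauchy--Binet formula, a monomial of $\sigma_l(c)$ contains, for each arrow of $c$, exactly $l$ entries lying in distinct rows and distinct columns. For these entries $\sum(p+q)\geqslant l(l+1)$. Hence $\sum(p+q)^2\geqslant l(l+1)^2$, with equality only if $p+q=l+1$ for all of them. So the leading monomial of $\sigma_l(c)$ is the product of the entries with $p+q=l+1$ of all arrows of $c$. It occurs with coefficient $\pm1$.

These $n$ monomials are squarefree and pairwise coprime. Thus, for any constants $y_{c,l}$, the polynomials $\sigma_l(c)-y_{c,l}$ form a Gr\"obner basis of a proper radical ideal of codimension $n$. It follows that $\cM=\mathbb A^n$, and that $\Rep(Q,\alpha)\to\cM$ is flat with reduced complete intersection fibers. The space of stable framed representations is smooth over $\Rep(Q,\alpha)$ and is a principal bundle over $\cM^s$. So $\pi_s$ has the stated properties.

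Now suppose that $Q$ does not have successive cycles. Then some strongly connected component contains a simple cycle $c$ and an arrow $b$ that starts at a vertex $i$ of $c$ but does not belong to $c$. Continue $b$ by a shortest path back to $c$, and let $Q'$ be the union of $c$, $b$ and this path. Every oriented cycle of $Q'$ passes through $i$. There are two simple ones starting at $i$, namely $c$ and a cycle $c'$ whose first arrow is $b$.

Take $\alpha=\zeta=(2,\ldots,2)$ and the identity framing. Over $\kk[\delta]/(\delta^2)$, let the arrow of $c$ starting at $i$ and the arrow $b$ act by
$$Z=\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad Z'=\begin{pmatrix}\delta&0\\0&-\delta\end{pmatrix},$$
respectively. Let the other arrows of $Q'$ act as the identity, and the remaining arrows of $Q$ as zero. Every nonempty word in $Z$ and $Z'$ has zero trace and zero determinant. By Theorem \ref{donkin}, this family is a point of $X_0$. At a closed point of $X_0$ the representation is nilpotent, so $cc'$ acts by zero on the two-dimensional space at $i$. In our family $cc'$ acts by $ZZ'\ne0$. Therefore $X_0$ is not reduced.
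\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} G. Chenevier, {\it The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, arXiv:0809.0415.

\bibitem{Do} S. Donkin, {\it Polynomial invariants of representations of quivers}, Comment. Math. Helv. 69 (1994), 137--141.

\bibitem{DF} V. Drensky, E. Formanek, {\it Polynomial Identity Rings}, Birkh\"auser, 2004.

\bibitem{ER} J. Engel, M. Reineke, {\it Smooth models of quiver moduli}, Math. Z. 262 (2009), 817--848.

\bibitem{Fe} S. Fedotov, {\it Framed moduli and Grassmannians of submodules}, arXiv:1010.4761. Statements and numbering refer to this version.

\bibitem{FL} B. Feigin, S. Loktev, {\it Multi-dimensional Weyl modules and symmetric functions}, Comm. Math. Phys. 251 (2004), 427--445.

\bibitem{GV} F. Galluzzi, F. Vaccarino, {\it Hilbert--Chow morphism for non commutative Hilbert schemes and moduli spaces of linear representations}, arXiv:0808.3753.

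\bibitem{He} I. N. Herstein, {\it Noncommutative Rings}, Carus Math. Monographs 15, 1968.

\bibitem{JPS} J. Jeffries, V. Pandey, A. K. Singh, {\it The variety of nilpotent matrices is $F$-regular}, arXiv:2607.13787.

\bibitem{Ki} A. D. King, {\it Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{KLMW} V. Kreiman, V. Lakshmibai, P. Magyar, J. Weyman, {\it On ideal generators for affine Schubert varieties}, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., 2007.

\bibitem{LL} M. Larsen, V. A. Lunts, {\it Hilbert schemes of points for associative algebras}, arXiv:1205.2767.

\bibitem{LBP} L. Le Bruyn, C. Procesi, {\it Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem{MOV} A. Malkin, V. Ostrik, M. Vybornov, {\it Quiver varieties and Lusztig's algebra}, Adv. Math. 203 (2006), 514--536.

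\bibitem{MWY} D. Muthiah, A. Weekes, O. Yacobi, {\it The equations defining affine Grassmannians in type A and a conjecture of Kreiman, Lakshmibai, Magyar, and Weyman}, Int. Math. Res. Not. (2022).

\bibitem{Pr1} C. Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{Pr2} C. Procesi, {\it A formal inverse to the Cayley--Hamilton theorem}, J. Algebra 107 (1987), 63--74.

\bibitem{Re1} M. Reineke, {\it Framed quiver moduli, cohomology, and quantum groups}, J. Algebra 320 (2008), 94--115.

\bibitem{Re2} M. Reineke, {\it Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013), 1313--1314.

\bibitem{Re3} M. Reineke, {\it Punctual noncommutative Hilbert schemes}, arXiv:2510.25940.

\bibitem{WE} C. Wang-Erickson, {\it Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings}, arXiv:1501.05629.

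\end{thebibliography}

\end{document}
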